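# On the existence of a synchronization threshold for noisy Kuramoto oscillators in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theories disagree about the onset of synchronization in scale-free networks with degree exponent $\gamma>3$. The heterogeneous mean-field theory gives a nonzero critical coupling, whereas the quenched theory gives one that vanishes as the hubs grow. Simulations favor the former. Here we prove that the critical coupling is nonzero for every $\gamma>3$, every distribution of natural frequencies and every positive noise intensity, however small. The result concerns the sparse quenched network itself, and it holds for all initial conditions and arbitrarily long times. The exponent 3 cannot be lowered, because identical oscillators order at any positive coupling when $2<\gamma\le3$. Without noise we obtain only a weaker statement, namely that weak coupling produces no giant frequency-locked cluster for $\gamma>3$.

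## I. Introduction

The Kuramoto model is the standard setting in which to ask how network structure affects collective rhythms [1]. One of the oldest questions in this area is whether the hubs of a scale-free (SF) network make synchronization possible at arbitrarily weak coupling.

Two approximations give conflicting answers. The heterogeneous mean-field (HMF) theory predicts a nonzero threshold whenever the degrees have a finite second moment [2,3]. The quenched mean-field (QMF) theory ties the threshold to the largest adjacency eigenvalue [4], and so predicts that it vanishes for every degree exponent $\gamma$. Peron *et al.* [5] tested both on networks of up to $3\times10^6$ noise-free oscillators. They found a decreasing threshold for $\gamma=2.25$ and $2.7$, and a plateau for $\gamma=3.5$.

A numerical plateau cannot exclude ordering by rare hubs at larger sizes. This is a real possibility: for the susceptible-infected-susceptible (SIS) epidemic, HMF also predicts a nonzero threshold when $\gamma>3$, yet the true threshold is zero [6].

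Earlier mathematical work does not decide the matter. Bifurcation results for power-law graphs [7] and long-time mean-field limits [8] require a diverging mean degree. For bounded mean degree, local limit theorems [9,10] and the dynamical cavity method [11] describe finite time intervals. Equilibrium methods apply to identical frequencies only, since unequal frequencies break detailed balance.

In this paper we prove that the threshold is positive for all $\gamma>3$ when the oscillators are subject to noise of any intensity. We know of no earlier proof of this for nonidentical oscillators on sparse power-law networks. The mechanism resembles the heuristic comparison between hub lifetimes and hub-to-hub transmission times in Ref. [12]. The proof borrows the Edwards–Sokal expansion [13], the combination of percolation with Mermin–Wagner arguments [14], multiscale analysis of time-independent disorder [15], and fractional moments [16].

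Section II defines the model and recalls the mean-field predictions. Section III states and proves the main result. Section IV treats $\gamma\le3$ and the noise-free case, and Sec. V concludes.

## II. Mean-field predictions for noisy phase oscillators

We consider
$$
d\theta_i=(\omega_i+F_i)\,dt+\sqrt{2D}\,dW_i,\qquad F_i=K\sum_{l}A_{il}\sin(\theta_l-\theta_i),\tag{1}
$$
where the $W_i$ are independent Brownian motions. The order parameter is $R=|N^{-1}\sum_i e^{\mathrm i\theta_i}|$. The model of Ref. [5] is the case $D=0$.

For Lorentzian frequencies of half-width $\Delta$, the two theories give
$$
K_c^{\rm HMF}=2(\Delta+D)\frac{\langle k\rangle}{\langle k^2\rangle},\qquad K_c^{\rm QMF}=\frac{2(\Delta+D)}{\Lambda_{\max}}.\tag{2}
$$
Noise changes only the prefactor. Since $\Lambda_{\max}\ge\sqrt{k_{\max}}$, the disagreement for $\gamma>3$ is the same for every $D$.

We assume that the empirical law of the pairs $(k_i,\omega_i)$ converges to a law $P$, and that the mean degree converges to $\langle k\rangle\in(0,\infty)$. Frequencies may be heavy tailed and may be correlated with degrees. The network is drawn from the configuration model.

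The neighborhood of a uniformly chosen node then converges in distribution to a Galton–Watson tree [17]. Its root has law $P$ and $k$ children. Every other node has the size-biased law $kP/\langle k\rangle$ and $k-1$ children. The same limit holds for uniform simple graphs when the second moment also converges, which covers the networks of Ref. [5] with $\gamma>3$. Section III uses no other property of the network.

Write $\mathbb E_W$ for the average over noise and $\mathbb E$ for the average over networks. Define
$$
\mathcal R(K_0,T)=\limsup_{N\to\infty}\ \mathbb E\sup_{0\le K\le K_0}\ \sup_{\theta(0)}\ \sup_{t\ge T}\ \mathbb E_W R(t)^2 .\tag{3}
$$
The critical coupling $K_c$ is the supremum of the $K_0$ for which $\mathcal R(K_0,T)\to0$ as $T\to\infty$. The supremum over time precedes the limit in $N$, so the stationary states of the finite networks are included.

## III. Critical coupling of scale-free networks with $\gamma>3$

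**Theorem.** *Suppose that $\langle k^{2+\kappa}\rangle<\infty$ for some $\kappa>0$. There are positive constants $c,M,C$, depending only on $P$, such that for all $D,T>0$*
$$
\mathcal R(K_0,T)\le C\,(DT)^{-1/3},\qquad K_0=\frac{cD^2}{D+M}.\tag{4}
$$
*In particular, $K_c>0$ for every $\gamma>3$ and every $D>0$.*

The idea is that internal forces cancel in the mean phase of any $n$ oscillators. An isolated group therefore forgets its mean phase in a time of order $n/D$, however strongly it is locked. We turn this observation into a percolation problem and show that it is subcritical.

### A. A percolation process in space and time

Constants $L,M\ge1$ and $\varepsilon\in(0,1)$ will be chosen in Sec. III D, and we put $c=(\varepsilon/4)^L/(4L)$. A node is *regular* if $k\le L$ and $|\omega|\le M$.

Fix $J\ge1$. The times $m/2D$, with $0\le m<2^J$, are called *slices*, and the last one is $T_J$. *Block* $m$ is the interval between slices $m-1$ and $m$. A *cell* is a pair $(v,m)$ of a node and a slice. A *bond* joins $(v,m-1)$ to $(v,m)$.

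A *window* of level $j$ is a set of slices $\{a2^j,\dots,(a+1)2^j-1\}$ with $a$ an integer. Every bond crosses the middle of exactly one window. We introduce two independent kinds of randomness.

* **Ties.** In each block, mark each half-edge of a regular node independently with probability $\varepsilon/4$. Mark all half-edges of irregular nodes. An edge is *tied* at a slice if one of its halves is marked in an adjacent block. Different edges are independent. An edge $e$ is tied at a given slice with probability at most $\varepsilon_e$, where $\varepsilon_e=\varepsilon$ if both ends are regular and $\varepsilon_e=1$ otherwise.
* **Faults.** A bond crossing the middle of a level-$j$ window is *faulty* independently with probability $\delta_j=\min\{1,C_*e^{-2^{j/4}/22}\}$. The absolute constant $C_*$ is defined below.

We partition the cells of each window into *classes*, recursively. At level 0, the classes are the components formed by the tied edges.

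At level $j\ge1$, glue the classes of the two half-windows along all bonds crossing the middle, and call the resulting sets *clusters*. A cluster is *light* if it involves at most $2^{j/2}$ nodes and none of its middle bonds is faulty. A light cluster is split into its earlier and later halves, each nonempty half becoming one class. Any other cluster becomes a single class.

Let $Q_i$ be the level-$J$ cluster containing the last cell of node $i$.

**Lemma 1.** *On any finite graph, for $0\le K\le K_0$, all initial phases and all $t\ge T_J$,*
$$
\mathbb E_WR(t)^2\le\frac1N\sum_i{\rm Prob}(Q_i\text{ is not light})+\frac{2^{J/2}}N .\tag{5}
$$

### B. From the dynamics to percolation

We prove Lemma 1 in three steps. By the Markov property it suffices to take $t=T_J$.

*Step 1: circuits.* Let $p_\rho$ be the wrapped normal density of variance $\rho$, with $p_\infty$ uniform. A *circuit* is a finite graph with resistances $\rho_e$ and two distinguished vertices $x,x'$. Parallel edges are always merged by adding their conductances $1/\rho_e$. An absent edge has infinite resistance.

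Give the vertices angles with joint density proportional to $\prod_ep_{\rho_e}(\phi_{e^+}-\phi_{e^-}-\alpha_e)$. Let $\Gamma$ be the supremum of $|\langle e^{\mathrm i(\phi_x-\phi_{x'})}\rangle|$ over all offsets $\alpha_e$. The following rules hold.

(a) Lowering a resistance does not decrease $\Gamma$. Indeed, for $\rho'<\rho$, the density $p_\rho$ is a mixture of translates of $p_{\rho'}$.

(b) Identifying two vertices does not decrease $\Gamma$. To see this, condition on their angle difference and absorb it into the offsets. Any parallel edges so created can be merged: a product of translates of $p_\rho$ and $p_{\rho'}$ is a positive combination of translates of $p_{\rho\rho'/(\rho+\rho')}$, as one sees by fixing the difference of the winding numbers.

(c) Resistances in series add, and dangling chains can be removed, provided the eliminated vertices are not distinguished. This follows by integration.

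(d) If $\rho_e=\rho'+\rho''$ and $1-\min p_{\rho''}/\max p_{\rho''}\le\delta\le1$, then
$$
\Gamma\le(1-\delta)\,\Gamma|_{\rho_e=\infty}+\delta\,\Gamma|_{\rho_e=\rho'} .\tag{6}
$$
For this, write $p_{\rho_e}=p_{\rho'}*p_{\rho''}$ and split $p_{\rho''}$ into its minimum and a nonnegative remainder. The first part removes the edge, and it carries at least the fraction $\min p_{\rho''}/\max p_{\rho''}$ of the partition function. The second part is a positive combination of translates of $p_{\rho'}$. Rule (a) allows $\delta$ to be increased.

The Fourier series of $p_\rho$ gives an absolute constant $C_*$ such that $1-\min p_\rho/\max p_\rho\le C_*e^{-\rho/2}$ for all $\rho>0$.

Fix two nodes $i,i'$ and distinguish their last cells. Define the circuit $\mathcal C_j$ as follows. Identify cells that share both a slice and a level-$j$ class, and identify all cells of slice 0. Give each bond the resistance $2^{-j/4}$, but delete it if its ends lie in different classes of the same level-$j$ window.

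*Step 2: the dynamics is bounded by $\mathcal C_0$.* Self-loops do not affect Eq. (1), so we drop them. Put $\Psi_v=\frac K2\sum_lA_{vl}\cos(\theta_l-\theta_v)$, so that $F_v=\partial_v\sum_u\Psi_u$. By the formulas of Girsanov and Itô, the law of the paths has density $\prod_{v,m}w_{v,m}$ with respect to the uncoupled system, where
$$
\ln w_{v,m}=\Big[\frac{\Psi_v}{2D}\Big]_{\text{slice }m-1}^{\text{slice }m}-\int_{\text{block }m}\Big(\frac{F_v^2}{4D}+\frac{\omega_vF_v}{2D}+\frac{\partial_vF_v}2\Big)dt .\tag{7}
$$
This factor depends only on the phase differences along the edges at $v$ during block $m$. For regular $v$, set $\xi=KL(D+M)/D^2\le cL$. Then
$$
|\ln w_{v,m}|\le \xi+\xi^2\le b:=\tfrac12(\varepsilon/4)^L.
$$

Given the paths, declare each regular pair $(v,m)$ *active* independently with probability $1-e^{-b}/w_{v,m}$. Declare all irregular pairs active. Conditionally on the active set, the inactive factors become constants, and the active regular ones become $w_{v,m}-e^{-b}$.

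Each activation probability of a regular pair is at most $2b=(\varepsilon/4)^L$. We can therefore couple the active set with the marks so that every half-edge of an active pair is marked.

Condition on the active set only. In each block, the edges at active nodes divide the nodes into connected groups. In the uncoupled system, the mean increment of a group $G$ over the block is Gaussian with variance $1/|G|$. It is independent of the motion relative to that mean.

Now condition further on all these relative motions, and on the phase differences within each group at both ends of its block. Every factor (7) is then fixed. Each group contributes a translate of $p_{1/|G|}$ between its two ends, which is the weight of $|G|$ unit resistors in parallel. The fixed initial phases form a single vertex.

Thus $|\mathbb E_We^{\mathrm i(\theta_i-\theta_{i'})}|$ is at most the mean of $\Gamma$ for the circuit defined by the active set. By the coupling and rule (b), it is at most the mean of $\Gamma(\mathcal C_0)$.

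*Step 3: from level $j-1$ to level $j$.* Consider a cluster $Q$ in a level-$j$ window. In $\mathcal C_{j-1}$, identify its cells slice by slice and restore any deleted bonds between its cells. By (a) and (b), this does not decrease $\Gamma$.

The cluster is now a chain. It can meet the rest of the circuit, or a distinguished vertex, only at the first and last slices of the window. There are three cases.

1. If $Q$ involves more than $2^{j/2}$ nodes, lower its bond resistances to $2^{-j/4}$.
2. If $Q$ involves at most $2^{j/2}$ nodes and misses an end slice, then either it has no middle bonds or one of its halves dangles. By (c), deleting its middle bonds does not change $\Gamma$. Lower the resistances as before.
3. Otherwise the chain has $2^j-1$ links, each made of at most $2^{j/2}$ bonds. Lowering the bond resistances to $2^{-j/4}$ would reduce its total resistance by
$$
\rho''\ge(2^{1/4}-1)\,2^{-j/4}\,2^{j-1}\,2^{-j/2}\ge 2^{j/4}/11 .
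$$
Apply (c) and (d), taking for $\delta$ the probability that $Q$ has a faulty middle bond, which is at least $\delta_j$. By (c), removing the chain is equivalent to deleting its middle bonds.

Different clusters have disjoint middle bonds, so their faults are independent. Treat the clusters in turn, and then lower the resistances of the remaining bonds. This bounds $\Gamma(\mathcal C_{j-1})$ by the mean of $\Gamma(\mathcal C_j)$ over the level-$j$ faults.

If $Q_i$ is light, its later half is disconnected from the rest of $\mathcal C_J$ and can be rotated freely. Hence $\Gamma(\mathcal C_J)=0$ unless $i'$ is one of the at most $2^{J/2}$ nodes of $Q_i$. Summing over $i$ and $i'$ gives Eq. (5). ∎

### C. Transmission along a path

We now run the process on a finite tree. To *pin* a node means to declare that no cluster involving it is light. Two properties follow by induction on the level.

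*Monotonicity.* Pinning more nodes can only merge classes. The reason is that a cluster contained in a light cluster is itself light.

*Separation.* If $w$ is pinned, all its cells in a window belong to one class, and every other class lies in a single branch at $w$. On each branch together with $w$, the classes are those of the process run on that subtree alone.

A *stretch* of level $j$ is a union of at most four consecutive level-$j$ windows. Two nodes are *linked* in it if they have cells in a common set after the classes are glued along all bonds between these windows. Define
$$
f(u,v)=\max_{j}\ \max_{\text{level-}j\text{ stretches }U}2^{-j}\,{\rm Prob}(u,v\text{ linked in }U),\tag{8}
$$
where $u$ and $v$ are pinned.

Fix $0<\sigma\le1/32$. For an interior node $w$ of the path from $u$ to $v$, let $B_w$ consist of $w$ and its branches off the path. Put
$$
\Phi_w=1+\sum_{y\in B_w\setminus\{w\}}f(w,y)^\sigma .
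$$

**Lemma 2.** *There is an absolute constant $C_2\ge1$ such that, for a path of $n$ edges,*
$$
f(u,v)\le \bar f(u,v):=C_2^{\,n}\prod_{e}\varepsilon_e\prod_{w\ {\rm interior}}\Phi_w^{8}.\tag{9}
$$

*Proof.* By separation we may discard the tree beyond $u$ and $v$. For $n=1$, a link requires a tie at one of at most $4\cdot2^j$ slices, so $f\le4\varepsilon_e$. Let $n\ge2$, and let $j_0$ be the least integer with $2^{j_0}\ge n^4$.

*Large side branches are unlikely.* For a level $j$, let $S_w$ consist of $w$ and those $y\in B_w\setminus\{w\}$ with $f(w,y)>2^{-4j}$. Then
$$
|S_w|\le2^{j/8}\Phi_w,\qquad\sum_{y\in B_w\setminus S_w}f(w,y)\le2^{-3j}\Phi_w .
$$
For a level-$j$ stretch $U$, let $H_w(j,U)$ be the event that at least one of the following holds:

* $|S_w|>2^{j/4}$;
* with $w$ pinned, some $y\in B_w\setminus S_w$ is linked to $w$ in $U$;
* some node of $S_w$ has a faulty bond across the middle of a level-$j$ window of $U$.

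This event depends only on $B_w$. When $2^j\ge\Phi_w^8$ the first alternative is impossible, and the probability is at most $2^{-2j}\Phi_w+4\cdot2^{j/4}\delta_j$. Bounding the probability by 1 at the remaining levels, we obtain
$$
\sum_j2^j\max_U{\rm Prob}\,H_w(j,U)\le C_0\Phi_w^8\tag{10}
$$
with an absolute constant $C_0$.

*Descent in level.* Suppose that $u,v$ are linked in a stretch $U$ of level $j>j_0$. We claim that either they are linked in a level-$(j-1)$ stretch inside $U$, or some $H_w(j,U)$ occurs.

Take a shortest sequence of classes, successive ones lying in adjacent windows and joined by a bond, from a class involving $u$ to one involving $v$. If the sequence stays within two consecutive windows, the first alternative holds. Indeed, those windows form a level-$(j-1)$ stretch, and undoing the level-$j$ splits destroys no link.

Otherwise some class $Q$ of the sequence has its predecessor and successor on opposite sides of its window. It meets both end slices, so it is a cluster that was not split. By minimality it involves neither $u$ nor $v$. Hence it has more than $2^{j/2}$ nodes or a faulty middle bond.

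Every node of $Q$ is linked to $u$ and lies in some $B_w$. By monotonicity and separation, it is linked to that $w$ when $w$ is pinned. If no $H_w(j,U)$ occurred, all nodes of $Q$ would lie in $\bigcup_wS_w$. Then $Q$ would have at most $n2^{j/4}\le2^{j/2}$ nodes and no faulty middle bond. This contradiction proves the claim.

*Recursion.* Iterating the claim produces a level-$l$ stretch $U'\subset U$ in which $u,v$ are linked, such that either $l=j_0$ or some $H_w(l,U')$ occurs. There are at most $16\cdot2^{j-l}$ stretches of level $l$ in $U$.

If $l=j_0$, pin a middle node $w_*$ of the path. Otherwise pin the node $w$ for which $H_w$ occurs. The links from the pinned node to $u$ and to $v$ must both be present. By separation, they are independent of each other and of $H_w$, and their joint probability is at most $4^lf(u,w)f(w,v)$.

For $j\le j_0$, we pin $w_*$ directly. Using $2^{j_0}\le2n^4$ and Eq. (10), we find in all cases
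$$
f(u,v)\le32n^4f(u,w_*)f(w_*,v)+16C_0\sum_w\Phi_w^8f(u,w)f(w,v).\tag{11}
$$

The two path lengths at $w_*$ have product at least $2n^2/9$. Moreover, $\sum_{a=1}^{n-1}[a(n-a)]^{-4}\le35n^{-4}$. With $C_1=32(9/2)^4+560C_0$, induction on $n$ in Eq. (11) therefore gives
$$
f(u,v)\le4^nC_1^{\,n-1}n^{-4}\prod_e\varepsilon_e\prod_w\Phi_w^8 .
$$
Take $C_2=4C_1$. ∎

### D. Average over networks

Set $\sigma=\min\{1/32,\kappa/8\}$ and $a=C_2^\sigma$. Let $\hat{\mathbb E}$ denote the size-biased average. The moment assumption gives $\hat{\mathbb E}k^{1+8\sigma}<\infty$. By dominated convergence we can choose first $z_0\in(0,1]$, then $L$ and $M$, and finally $\varepsilon$, so that
$$
\hat{\mathbb E}(1+kz_0)^{1+8\sigma}\le2,\qquad
\hat{\mathbb E}\big[\mathbf 1_{\rm irregular}(1+3ak)^{1+8\sigma}\big]\le\frac{z_0}{2a},\qquad
\varepsilon^\sigma\le\frac{z_0}{4a}.\tag{12}
$$
We take $M$ to be a continuity point of the law of $|\omega|$.

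Truncate the Galton–Watson tree at any finite depth, keeping the labels regular and irregular. For a node $s$ with parent $s'$, let $Z_s=\sum_y\bar f(s',y)^\sigma$, where $y$ runs over $s$ and its descendants. Lemma 2 gives
$$
Z_s\le a\,\varepsilon_{s's}^\sigma\Big[1+\sum_{h}Z_h\Big(1+\sum_{h'\ne h}Z_{h'}\Big)^{8\sigma}\Big],\tag{13}
$$
where $h,h'$ are children of $s$.

Given the degree and frequency of $s$, the $Z_h$ are independent. If their means are at most $z$, Jensen's inequality bounds the mean of the bracket by $(1+k_sz)^{1+8\sigma}$. Induction from the leaves, using Eq. (12), yields
$$
\mathbb EZ_s\le\begin{cases}2a\varepsilon^\sigma+z_0/2\le z_0&\text{if }s'\text{ is regular},\\ 2a+z_0/2\le3a&\text{otherwise}.\end{cases}
$$

Let $o$ be the root. Every node of $Q_o$ is linked to $o$ in the level-$(J-1)$ stretch made of all slices. The mean number of nodes of $Q_o$ is thus at most
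$$
1+\mathbb E\sum_{y\ne o}\min\{1,2^Jf(o,y)\}\le2^{\sigma J}\big(1+3a\langle k\rangle\big).
$$
The level-$J$ faults are independent of $Q_o$. Markov's inequality therefore gives, averaged over the tree and uniformly in the truncation depth,
$$
{\rm Prob}(Q_o\text{ is not light})\le2^{(\sigma-1/2)J}(1+3a\langle k\rangle)+2^{J/2}\delta_J\le C2^{-J/3}.\tag{14}
$$

To return to finite networks, we check that lightness is a local event. We claim that the level-$j$ classes are generated by a relation between cells at graph distance at most $r_j$, and that this relation is decided within distance $r_j$, where $r_j$ depends only on $j$. This holds with $r_0=1$.

At level $j$, decide whether a cluster is light by following the preceding relation and the middle bonds. Stop when the cluster is exhausted or more than $2^{j/2}$ nodes have been found. If it is light, relate all pairs in the same half. Otherwise keep the preceding relation and the middle bonds. Thus $r_j=2^{j+2}r_{j-1}$ suffices.

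For fixed $J$, local convergence now shows that the network average of the right-hand side of Eq. (5) tends to the probability in Eq. (14). That right-hand side does not depend on $K$, $\theta(0)$ or $t$.

Finally, take the largest $J$ with $T_J\le T$, so that $2^J>DT$. If there is no such $J\ge1$, Eq. (4) is trivial for $C\ge1$. This proves the theorem. ∎

## IV. Heavier tails and the noise-free case

### A. The exponent 3 cannot be lowered

Identical noisy oscillators relax to the equilibrium XY model at inverse temperature $\beta=K/D$. Its ordering at all temperatures for $\gamma\le3$ is the standard prediction [18]. We include a proof only to show that the range of the theorem is optimal.

**Proposition 1.** *In the configuration model with $P(k)\asymp k^{-\gamma}$, $2<\gamma\le3$, identical frequencies and $D>0$, one has $K_c=0$.*

*Proof.* Fix $K>0$. Let $\mathcal H$ be the set of the $n$ nodes with degrees in $[\ell,2\ell]$. In the limit they hold a fraction $q\asymp\ell^{2-\gamma}$ of all half-edges.

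Call a node of degree below $\ell$ a *bridge* if exactly two of its edges lead to $\mathcal H$. The number $m$ of bridges satisfies, in probability,
$$
\frac mN\to q^2\sum_{k<\ell}P(k)\binom k2(1-q)^{k-2}.
$$
Also, $\lim n/N\le q\langle k\rangle/\ell$. Since $\ell q$ is bounded below and $\langle k^2\rangle=\infty$, we can make $m/n$ as large as we wish by fixing $\ell$ large.

Condition on the $2m$ half-edges of $\mathcal H$ that meet bridges. The bridges pair them uniformly at random. Let $d_i\le2\ell$ be their number at node $i$, and put
$$
\zeta=\frac1{2m}\sum_id_ie^{\mathrm i\theta_i},\qquad X=\sum_{\rm pairs}\cos(\theta_i-\theta_l).
$$
For fixed phases, the mean of $X$ is at most $m|\zeta|^2$, and switching two pairs changes $X$ by at most 4. Azuma's inequality bounds the probability of an excess $m/8$ by $e^{-m/2048}$. Take a union bound over a grid of $315^n$ phase configurations. For $m/n$ large, it shows that with probability tending to one, $X\le m(|\zeta|^2+1/4)$ for all phases.

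Keep only the edges between bridges and $\mathcal H$, and integrate out the bridges. Each pair acquires the weight $e^{u(\theta_i-\theta_l)}$, where $u(x)=\ln I_0(2\beta|\cos(x/2)|)$. For some $\lambda>0$ we have $u(x)\le u(0)-\lambda(1-\cos x)$.

Configurations with $|\zeta|^2\le1/4$ thus have weight at most $e^{m[u(0)-\lambda/2]}$. Configurations inside a sufficiently short arc, of fixed length $\alpha$, have weight at least $e^{m[u(0)-\lambda/4]}$. Hence the Gibbs probability of $|\zeta|^2\le1/4$ is at most $(2\pi/\alpha)^ne^{-\lambda m/4}$, which tends to zero for $m/n$ large.

By Ginibre's inequality [19], XY pair correlations are nonnegative and do not decrease when the other edges are restored. The stationary mean of $R^2$ is therefore at least $m^2/(5\ell^2N^2)$ for large $N$, and this stays bounded away from zero. ∎

### B. Frequency locking without noise

The theorem cannot hold for all frequency laws at $D=0$, since identical oscillators that start in phase remain so. For continuous frequency laws, an elementary percolation argument in the spirit of Refs. [3,20] gives the following.

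**Proposition 2.** *Let $D=0$ and $\langle k^2\rangle<\infty$. Let the frequencies be drawn independently of each other and of the network from a bounded density $g$. For sufficiently small $K>0$, with probability tending to one, every connected set of nodes sharing a mean frequency has size $o(N)$, for all initial conditions.*

*Proof.* A node with mean frequency $\Omega$ satisfies $|\omega_i-\Omega|\le Kk_i$. It therefore satisfies $|\omega_i-\Omega'|\le K(k_i+1)$, where $\Omega'$ is the multiple of $K$ nearest to $\Omega$.

For fixed $\Omega'$, this condition defines a site percolation on the limiting tree with branching number at most
$$
\hat{\mathbb E}\big[(k-1)\min\{1,2\|g\|_\infty K(k+1)\}\big].
$$
This is below 1 for small $K$, by dominated convergence. The root satisfies the condition for only finitely many $\Omega'$, so the union of its percolation clusters is almost surely finite. Local convergence completes the proof. ∎

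## V. Conclusion

We have proved that noisy Kuramoto oscillators on uncorrelated SF networks have a nonzero synchronization threshold for every $\gamma>3$, although the largest adjacency eigenvalue diverges. This establishes, at every positive noise level, the behavior observed numerically by Peron *et al.* [5], and it rules out the QMF scaling in Eq. (2). Together with Proposition 1, it shows that in the configuration model the threshold is positive for all frequency distributions exactly when $\gamma>3$.

The proof also explains the contrast with the SIS model. A hub sustains an infection for a time exponential in its degree, but rotational symmetry limits its phase memory to a power of its degree. Lemma 2 shows that this polynomial cost survives when hubs reinforce one another, and fractional moments then absorb it.

Three questions remain open. Our lower bound on $K_c$ is far below the HMF value. It also vanishes as $D\to0$, so it does not control the order parameter of the strictly deterministic model. Finally, for $2<\gamma\le3$ we have shown that the threshold vanishes only for identical frequencies.
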